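\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Entire maps without physical measures]{Non-existence of physical measures for a positive measure set of entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
We give a holomorphic one-parameter family of entire maps, with finitely many singular values, in which for a set of parameters of positive area Lebesgue measure is ergodic and time averages diverge almost everywhere. In the complex Ricker family, again for a set of parameters of positive area, the physical measure is the Dirac mass at a repelling fixed point.
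\end{abstract}

\maketitle

Can a map chosen at random from a holomorphic family be ergodic and yet have no physical measure? We show that it can, in an explicit family of entire functions.

\begin{thm}\label{thm:erf}
Fix $\omega\in\C$ with $\erf\omega=1$ and let
$$f_\la(z)=\erf\big(\omega z+\la(z^3-z)\big),\qquad \la\in\C\setminus\{0,\omega\}.$$
Every open set meeting the bifurcation locus contains a set of positive area of parameters $\la$ for which
\begin{enumerate}
\item[(i)] the Julia set of $f_\la$ is $\C$, and every forward invariant measurable set has zero or full Lebesgue measure;
\item[(ii)] for almost every $z\in\C$, the set of accumulation points of the empirical measures of $z$ is $\{s\delta_1+(1-s)\delta_{-1}:0\le s\le1\}$.
\end{enumerate}
In particular, these maps have no physical measure.
\end{thm}

\begin{thm}\label{thm:ricker}
Let $f_\la(z)=ze^{\la(1-z)}$, $\la\in\C\setminus\{0\}$. Every open set meeting the bifurcation locus contains a set of positive area of parameters for which \textup{(i)} holds, the fixed point $0$ is repelling, and the empirical measures of almost every point converge to $\delta_0$.
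\end{thm}

Here $\erf u=\frac2{\sqrt\pi}\int_0^ue^{-t^2}dt$, a function which takes the value $1$ infinitely often. The \emph{empirical measures} of $z$ are the measures $\frac1n\sum_{j<n}\delta_{f^j(z)}$ on the Riemann sphere. A measure is \emph{physical} if it is their weak limit for a set of $z$ of positive area. The \emph{bifurcation locus} is the set of parameters near which the functions $\la\mapsto f_\la^n(c(\la))$, with $c(\la)$ a critical point, do not form a normal family. It contains $4\omega$ in Theorem~\ref{thm:erf}, and the solutions $\la\ne1$ of $e^{\la-1}=\la$ in Theorem~\ref{thm:ricker}, since at these parameters a critical value is, non-persistently, a repelling fixed point. Property (i) implies that almost every orbit is dense. The maps of Theorem~\ref{thm:ricker} are the Ricker maps, conjugate to $z\mapsto e^\la ze^z$.

Ruelle \cite{Rue} and Takens \cite{Tak} asked how common the divergence of time averages can be. Hofbauer and Keller \cite{HK} found logistic maps without a physical measure, and others whose physical measure sits on a repelling fixed point. Such parameters have measure zero, by Lyubich \cite{LyuRS}, and this remains true in non-trivial analytic families of quasiquadratic maps \cite{ALM}. In one complex variable the closest result to ours is due to Talebi \cite{Tal}: averages diverge almost everywhere for a Baire generic map in the closure of the strictly postcritically finite rational maps. In dimension two, Kiriki and Soma \cite{KS} and Berger and Biebler \cite{BB} obtained divergence on wandering domains for locally dense sets of maps. These theorems do not give positive measure in parameter space. Where divergence is known to persist for interval maps \cite{ATZ,CL}, it is caused by neutral fixed points.

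The positive measure sets of Jakobson \cite{Jak} and Rees \cite{Ree} consist of maps with an absolutely continuous invariant probability. Misiurewicz exponential maps have no such measure, as Dobbs and Skorulski \cite{DS} and Kotus and \'Swi\c{a}tek \cite{KSw} proved, and they are Lebesgue density points of hyperbolic parameters \cite{Dob}. To our knowledge, neither the behaviour in Theorem~\ref{thm:erf} nor that in Theorem~\ref{thm:ricker} was known to have positive probability in any holomorphic family of ergodic rational or entire maps. We should stress that the finite asymptotic values are fixed points throughout our families, and that the proof depends on this. We make no claim about rational maps, or about generic families on compact manifolds.

The proof has three steps. Near a postsingularly finite parameter we surround the critical point by a nice set, built by the method of Rivera-Letelier \cite{Riv}, and show that it moves holomorphically (Lemmas~\ref{lem:nice}--\ref{lem:motion}). We then select parameters for which the iterates of the return map have very small degree along typical orbits (Lemmas~\ref{lem:degree}--\ref{lem:ergodic}). The selection uses the principal nest and the phase-parameter method of \cite{LyuIII,ALS}. Finally we show that the return time has an extremely heavy tail, by the argument used in \cite{DS} for exponential maps, which rests on \cite{McM}. The tail is so heavy that single visits to an asymptotic value outlast the whole preceding orbit, and crude distortion bounds suffice to see this.

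\medskip

We treat the two families together. In the first, put $G=\{1,-1\}$ and $Z=P_0=\{1,-1\}$. In the second, put $G=\{1\}$, $Z=\{0\}$ and $P_0=\{0,1\}$. Each $f_\la$ commutes with multiplication by elements of $G$ and fixes the points of $P_0$. Its set of finite asymptotic values is $Z$. Its critical points are simple and form one orbit $Gc(\la)$. We write $v(\la)=f_\la(c(\la))$, $m$ for area, $\exp_k$ for the $k$th iterate of $\exp$, and $C$ for constants which may change from line to line.

Two estimates follow from the formulas for $f_\la$ and from $1-\erf u\sim e^{-u^2}/(u\sqrt\pi)$ as $u\to\infty$ in $|\arg u|\le2\pi/3$. First, locally uniformly in $\la$ and for $z$ at a definite distance from the critical points,
\begin{equation}\label{eq:der}
|\partial_\la f_\la(z)|\le C(1+|z|)|f_\la'(z)|,\qquad \dist(f_\la(z),Z)\le C|f_\la'(z)|.
\end{equation}
Second, let $d=6$ in the first family and $d=1$ in the second. For each $\la$ there are $b>0$, $a\in Z$, angles $\phi_\pm$ and $0<\beta<1/(10d)$ such that, as $\re\zeta\to+\infty$ in the strips $|\im\zeta-\phi_\pm|<2\beta$ (taken modulo $2\pi$), we have respectively
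\begin{equation}\label{eq:tracts}
f_\la(e^\zeta)=e^{L_+(\zeta)},\quad f_\la(e^\zeta)=a+e^{L_-(\zeta)},\quad\text{where } L_\pm(\zeta)\sim\pm be^{d(\zeta-i\phi_\pm)}.
\end{equation}

For bounded simply connected domains $V\supset W$, let $\md(V,W)$ be the supremum of the moduli of annuli separating $W$ from $\partial V$. This quantity is conformally invariant and superadditive. It is at most halved by pulling back under a proper map of degree two, and it satisfies
\begin{equation}\label{eq:area}
m(W)\le e^{-4\pi\md(V,W)}m(V).
\end{equation}

We use the following facts about holomorphic motions over a bounded simply connected domain $\Omega$. A motion of a subset of $\C$ extends to a motion $h_\la$ of $\C$ by quasiconformal maps \cite{Slo}. There is a universal $M\ge1$ such that, if $\md(\Omega,\Lambda)\ge1$ and the base point lies in $\Lambda$, then $h_\la$ is $M$-quasiconformal for $\la\in\Lambda$. If $w$ is holomorphic, then $\la\mapsto h_\la^{-1}(w(\la))$ is constant or locally quasiregular, with dilatation at $\la$ bounded by that of $h_\la$ (see \cite{DH,LyuIII}). A quasiconformal map $h$ of $\C$ satisfies $m(h(E))\le Cm(E)^\alpha$, for some $\alpha>0$ and all measurable subsets $E$ of a given bounded set \cite{Ast}. We set $R=3e^{64\pi M}$.

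Now fix an open set meeting the bifurcation locus. Parameters with $c(\la)\in P_0$ lie outside that locus. So by Montel's theorem our set contains a parameter $\la_0$ such that $c=c(\la_0)$ is not in $P_0$ but is eventually mapped into $P_0$, and such that this relation does not hold identically in $\la$. The map $F=f_{\la_0}$ is postsingularly finite with no periodic critical point. Hence its cycles are repelling and its Julia set is $\C$ (see \cite{EL}). Let $P$ be the union of $P_0$ and the orbits of the critical values of $F$. This finite set contains no critical point, so each $p\in P$ has a holomorphic continuation $p(\la)$ as a preimage of $P_0$. The continuation of $v(\la_0)$ is not the function $v(\la)$.

A \emph{pullback of order $n$} of a domain $A$ under a map $f$ is a component of $f^{-n}(GA)$.

\begin{lem}\label{lem:nice}
For all small $r>0$ there is a simply connected domain $U$, equal to the interior of its closure, such that $B(c,r)\subset U\subset B(c,2r)$ and
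$$F^n(\partial U)\cap GB(c,2Rr)=\emptyset\quad\text{for all }n\ge1.$$
\end{lem}

\begin{proof}
Fix a small $r_0$, so that all pullbacks of $B(c,2r_0)$ are univalent. Given $\delta>0$, a bounded set meets only finitely many pullbacks of $B(c,r_0)$ of diameter greater than $\delta$. Otherwise, by Koebe's theorem, infinitely many iterates of $F$ would be uniformly bounded on some disc. Since the orbit of $F(c)$ lies in $P$, a pullback of $B(c,4Rr)$ of positive order which meets $B(c,4Rr)$ has large order when $r$ is small. By Koebe's theorem again, its diameter is then less than $r/2$.

Put $\hat B=B(c,2Rr)$, and let $S_k$ be the component containing $c$ of the union of the pullbacks of $\hat B$ of orders $0,\dots,k$. We claim that $S_k\subset B(c,4Rr)$. Assume this for smaller indices. Let $X$ be a component of the union of the pullbacks of orders $1,\dots,k$, and let $j$ be the least order occurring in $X$. Then $F^j(X)\subset GS_{k-j}$, so $X$ has diameter less than $r/2$ if it meets $\hat B$. This proves the claim.

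Let $U'$ be the union of $B(c,r)$ and all such sets $X$, for all $k$, which meet $B(c,r)$. Then $U'\subset B(c,3r/2)$, and no pullback of $\hat B$ of positive order meets $\partial U'$. Add to $\overline{U'}$ its bounded complementary components, and let $U$ be the component containing $c$ of the interior of the resulting set. Then $\partial U\subset\partial U'$.
\end{proof}

Fix such $r$ and $U$. Let $K$ be the closed set of points whose $F$-orbit never enters $GU$; it contains $P$ and $\partial U$. The components of $\C\setminus K$ are pullbacks of $U$, which we call \emph{entry domains}. Those of positive order are mapped conformally by $F$ onto other entry domains. Each is the interior of its closure, their closures are disjoint by Lemma~\ref{lem:nice}, and their union is dense. A disc centred on $K$ therefore meets infinitely many of them. Thus every point of $K$ is a limit of entry domains whose diameters tend to zero.

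\begin{lem}\label{lem:kac}
The set $K$ has zero area. For small $\eps>0$ and $z\in U$, let $N_0(z)$ be the number of iterates of $z$ under $F$, before its first return to $GU$, which lie outside $B(Z,\eps)$. Then $\int_UN_0\,dm<\infty$.
\end{lem}

\begin{proof}
We use a subinvariant measure; compare \cite{KU}. Let $\sigma$ be spherical area. For $1/2\le s<1$, let $\mu_s$ be the multiple of the finite measure $\sum_ks^kF^k_*\sigma$ whose density $\rho_s$ equals $1$ at $c$. Then
\begin{equation}\label{eq:sub}
s\mu_s(F^{-1}A)\le\mu_s(A)\le C\sigma(A)+\mu_s(F^{-1}A).
\end{equation}
Inverse branches of iterates of $F$ are univalent on $B(y,\dist(y,P))$ and omit $P$. Koebe's theorem gives, uniformly in $s$,
\begin{equation}\label{eq:harnack}
C^{-1}\rho_s(y)\le\rho_s(y')\le C\rho_s(y)\quad\text{if }|y-y'|\le\tfrac12\dist(y,P).
\end{equation}
Let $\mu$ have density $\liminf\rho_s$, taken along a sequence $s\to1$. This density satisfies \eqref{eq:harnack}, and $\mu(F^{-1}A)\le\mu(A)$ by Fatou's lemma for the sum over preimages. Iterating this inequality yields Kac's inequality
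\begin{equation}\label{eq:kac}
\sum_{n\ge1}\mu\{z\in A:F^n(z)\in B,\ F^j(z)\notin A\text{ for }0<j<n\}\le\mu(B).
\end{equation}
Taking $A=GU$, we see that $N_0$ is integrable provided $\mu$ is finite near $\infty$ and near $P\setminus Z$.

By \eqref{eq:tracts}, the far part $A$ of a sector is mapped into $B(a,\eps)$. Almost every orbit starting in $A$ visits $B=\{\eps\le|z-a|\le C\eps\}$ before returning to $A$, so $\mu(A)\le\mu(B)<\infty$ by \eqref{eq:kac}. Applying \eqref{eq:harnack} along large circles shows that $\mu$ is finite near $\infty$.

Let $p\in P\setminus Z$, and let $D_t$ be the disc of radius $t$ about $p$, taken in a linearising coordinate if $p$ is fixed. Components of $F^{-1}(D_t)$ containing a critical point have $\mu_s$-measure $O(t)$. Those containing neither a critical point nor a point of $P$ have total measure $O(t^2)$. Indeed, by Koebe's theorem and \eqref{eq:harnack}, this total is at most $Ct^2$ times the measure of the preimage of a fixed small annulus about $p$, and the latter is bounded by \eqref{eq:sub}. Induction along the critical orbits, using \eqref{eq:sub}, gives $\mu_s(D_t)=O(t)$ if $p$ is not fixed. If $p$ is fixed it gives $\mu_s(D_t)\le\mu_s(D_{qt})+O(t)$ with $q=1/|F'(p)|<1$, and again $\mu_s(D_t)=O(t)$. These bounds are uniform in $s$, so they hold for $\mu$.

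It remains to consider $K$. The set $E$ of points whose orbits stay outside a large disc has finite $\mu$-measure and satisfies $E\subset F^{-1}E$. So $F^{-n}E\setminus E$ is null for every $n$, which forces $E$ to be null. Thus almost every orbit neither tends to $\infty$ nor lands on $P$. As the cycles in $P$ are repelling, such an orbit accumulates at some $y\in\C\setminus P$. A small disc about $y$ contains a disc disjoint from $K$. Pulling back with bounded distortion shows that the starting point is not a density point of $K$.
\end{proof}

Since $K$ is unbounded and contains the singular values, its stability needs a proof.

\begin{lem}\label{lem:motion}
There are a disc $\Delta$ centred at $\la_0$ and a holomorphic motion $h_\la$ of $\C$ over $\Delta$, based at $\la_0$, such that $f_\la\circ h_\la=h_\la\circ F$ on $K$. Moreover $h_\la$ commutes with $G$ on $K$, fixes the points of $Gc$, and sends each $p\in P$ to $p(\la)$.
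\end{lem}

\begin{proof}
Give $X=\C\setminus P$ its hyperbolic metric, and let $u(z)$ be the density of this metric multiplied by $\dist(z,P)$. Near $p\in P$ we have $1/u(z)=\log(1/|z-p|)+a_p+o(1)$, and similarly near $\infty$. So $u$ is bounded, and varies by a bounded factor on hyperbolic discs of radius $2$. By the Schwarz lemma, removing a point from $X$ strictly increases the density and strictly decreases the constants $a_p$. Since $F$ is a covering from the proper subdomain $F^{-1}(X)$ to $X$, it follows that $F$ expands the metric of $X$ at $z$ by a factor of at least $1+u(z)/C$.

Let $\Delta=B(\la_0,\eta)$ with $\eta$ small. Define diffeomorphisms
$$\iota_\la(z)=z+\sum_{p\in P}(p(\la)-p)\varphi(z-p),$$
where $\varphi$ is a smooth function with small support which equals $1$ near $0$. They are the identity near $Z$ and near $Gc$. For $z\notin GB(c,r/2)$, continue the solution of $f_\la(z(\la))=\iota_\la(F(z))$ with $z(\la_0)=z$. By \eqref{eq:der}, $|z'(\la)|\le C(1+|z(\la)|)$ as long as $z(\la)\notin GB(c,r/3)$, so the solution exists throughout $\Delta$. Put $\theta_\la(z)=\iota_\la^{-1}(z(\la))$. On a fixed neighbourhood of each $p\in P$, the map $\theta_\la$ is holomorphic and fixes $p$. Hence $|\theta_\la(z)-z|\le C\eta\dist(z,P)$ for all $z\notin GB(c,r/2)$, and $\theta_\la$ moves $z$ a hyperbolic distance of at most $C\eta u(z)$.

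Choose $0<\delta<1$ smaller than the hyperbolic distance from $GB(c,r/2)$ to the complement of $GB(c,r)$. An entry domain of order $n$ has a \emph{centre} $x_0$, whose orbit $x_0,\dots,x_n$ ends in $Gc$. We construct continuous maps $y_j:\Delta\to X$, with $y_j(\la_0)=x_j$, whose lifts to the universal cover stay within $\delta$ of their values at $\la_0$. Put $y_n\equiv x_n$. Given $y_{j+1}$, lift it by $F$ to a map $\tilde y$ with $\tilde y(\la_0)=x_j$, and put $y_j(\la)=\theta_\la(\tilde y(\la))$. The displacement of $y_j$ is at most
$$\frac{\delta}{1+u(x_j)/C}+C\eta u(x_j),$$
which is at most $\delta$ once $\eta$ is small, independently of $x_j$.

The functions $x_j(\la)=\iota_\la(y_j(\la))$ form an orbit of $f_\la$. For $j<n$ they avoid $GB(c,r/2)$, and so avoid the critical points; in particular they are holomorphic. For the same reason, the graphs of $x_0(\la)$ for centres of different orders are disjoint. Graphs for distinct centres of the same order are disjoint by uniqueness in the implicit function theorem. All of them avoid the graphs of the $p(\la)$. We thus have an equivariant holomorphic motion of $P$ and the centres. Extend it to $\C$. As $K$ lies in the closure of the set of centres, the required identities hold on $K$ by continuity.
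\end{proof}

Put $U_\la=h_\la(U)$ and $B'=B(c,Rr)$. Shrink $\Delta$ so that it lies in our open set and so that, for $\la\in\Delta$, the points of $Z$ are repelling, $c(\la)\in U_\la\subset B(c,3r)$, and
\begin{equation}\label{eq:nice}
f_\la^n(\partial U_\la)\cap GB'=\emptyset\quad\text{for all }n\ge1.
\end{equation}
Let $W$ be an entry domain. The maps $f_\la\circ h_\la$ and $h_\la\circ F$ agree on $\partial W$, so they have the same degree on $W$ over each point outside $h_\la(K)$. Entry domains are the interiors of their closures, so $f_\la$ maps $h_\la(W)$ conformally onto $h_\la(F(W))$ when $W$ has positive order. Likewise, $f_\la(U_\la)$ covers $h_\la(W)$ if $W\subset F(U)$, and misses it otherwise. The set $h_\la(K)$ has zero area.

Consequently almost every orbit of $f_\la$ enters $GU_\la$, and almost every $z\in U_\la$ has a first return time $\tau(z)$ to $GU_\la$. Define $g(z)=\pm f_\la^{\tau(z)}(z)$, with the sign in $G$ chosen so that $g(z)\in U_\la$. Each component $D$ of the domain of $g$ is mapped onto $U_\la$, with degree two if $c(\la)\in D$ and conformally otherwise. By \eqref{eq:nice}, the corresponding pullback of $B'$ lies in $U_\la$, and its intermediate images avoid $GU_\la$. So $g|_D$ extends to a proper map of degree at most two from a simply connected domain $\hat D\subset U_\la$ onto $B'$. By our choice of $R$,
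\begin{equation}\label{eq:start}
\md(U_\la,D)\ge\tfrac12\md(B',B(c,3r))=16M.
\end{equation}
A \emph{piece of depth $t$} is a component of the domain of $g^t$, and its \emph{degree} is the degree of $g^t$ on it. Any two pieces are nested or disjoint.

\begin{lem}\label{lem:degree}
Let $Q$ be a piece of depth $t\ge1$, and suppose the piece of depth $t-1$ containing it has degree $k$. Then for all measurable $A\subset U_\la$,
$$m(Q\cap g^{-t}A)\ge e^{-Ck^2}m(A)\,m(Q).$$
\end{lem}

\begin{proof}
The map $g^t|_Q$ extends to a proper map of degree at most $2k$ from a simply connected domain $\hat Q$ onto $B'$. Let $\Phi$ be a Riemann map from the unit disc to $\hat Q$ with $\Phi(0)\in Q$. After rescaling $B'$, the map $g^t\circ\Phi$ is a Blaschke product of modulus less than $1/2$ on the connected set $\Phi^{-1}(Q)$. Each point of this set is within pseudo-hyperbolic distance $2^{-1/(2k)}$ of one of at most $2k$ zeros, so the set has hyperbolic diameter at most $Ck^2$. On it, the derivative of the Blaschke product and the distortion of $\Phi$ are therefore at most $e^{Ck^2}$. Since $g^t(Q)=U_\la$, the estimate follows.
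\end{proof}

We recall the principal nest. Put $V_0=U_\la$, and let $g_n$ be the first return map of $g$ to $V_n$. The components of its domain will be called the \emph{domains} of $g_n$. If one of them contains $c(\la)$, it is called \emph{central} and denoted by $V_{n+1}$. The central domain is mapped onto $V_n$ with degree two, and the others conformally. A word of length $j\ge0$ in the non-central domains determines a \emph{cylinder} $Y\subset V_n$, mapped conformally onto $V_n$ by $g_n^j$. It also determines a \emph{landing domain} $Y'\subset Y$, mapped onto $V_{n+1}$. The domains of $g_{n+1}$ are the components of the preimages of landing domains under $g_n|_{V_{n+1}}$.

\begin{lem}\label{lem:nest}
Suppose $V_{n+1}$ is defined.
\begin{enumerate}
\item[(a)] If $z,\dots,g^{t-1}(z)$ avoid $V_{n+1}$, the piece of depth $t$ containing $z$ has degree at most $2^n$.
\item[(b)] Almost every orbit of $g$ enters $V_{n+1}$ infinitely often.
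\item[(c)] The set of points entering $V_{n+1}$ within $t$ iterates of $g$ has area at most $(t+1)e^{-4\pi\md(V_n,V_{n+1})}m(V_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the piece in (a). Its degree is $2^k$, where $k$ is the number of the pieces $g^{t-1}(Q),\dots,g(Q),Q$ containing $c(\la)$. In this order, the first such piece lies in $V_1$. If the $i$th lies in $V_i$, then the next lies in $V_i$, contains $c(\la)$ and returns to $V_i$, so it lies in $V_{i+1}$. Hence $k\le n$.

Let $\ell$ be the depth of $V_{n+1}$, and let $E$ be the set of points whose orbits never enter $V_{n+1}$. By (a) and Lemma~\ref{lem:degree}, in any piece of depth $j\ell$ meeting $E$, a definite proportion is covered by pieces of depth $(j+1)\ell$ missing $E$. So $E$ and its preimages are null, proving (b).

A point which first enters $V_{n+1}$ at time $j$ lies in a piece mapped conformally onto $V_n$ by $g^j$. For fixed $j$ these pieces are disjoint, so (c) follows from \eqref{eq:area}.
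\end{proof}

Call $\la\in\Delta$ \emph{good} if all the $V_n$ are defined and, for every $n\ge0$ and every domain $D$ of $g_n$,
\begin{equation}\label{eq:good}
\md(V_n,V_{n+1})\ge16\cdot8^nM,\qquad \md(V_n,D)\ge8^nM.
\end{equation}

To find good parameters we need some terminology. A \emph{tube} over a simply connected domain $\Omega\subset\Delta$ is a family of bounded simply connected domains $V(\la)=H_\la(V)$, where $H$ is a holomorphic motion of $\C$ over $\Omega$. We say that $H$ \emph{carries} $V$. Images and preimages of tubes under conformal maps depending holomorphically on $\la$ are tubes: transport the motion and extend it. Under a family of proper maps of degree two, a tube which never contains the critical value pulls back to two tubes. A tube which always contains the critical value pulls back to one tube. To see this, first extend the motion of the complement together with the critical value, and then lift.

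A holomorphic function $w$ \emph{crosses $V$ in $\Omega$} if, for some $H$ carrying $V$, the map $\chi(\la)=H_\la^{-1}(w(\la))$ is injective on $\Omega$ and its image contains $\overline V$. This does not depend on the base point. The set
$$\Omega[V]=\{\la\in\Omega:w(\la)\in V(\la)\}=\chi^{-1}(V)$$
is then a simply connected domain.

\begin{lem}\label{lem:cross}
Suppose $w$ crosses $V$ in $\Omega$ and $\md(\Omega,\Omega[V])\ge1$. Let $\la_*\in\Omega[V]$.
\begin{enumerate}
\item[(a)] If $V\supset V'\supset V''$ are tubes over $\Omega$, then $w$ crosses $V'$ and $V''$ by means of a single motion carrying both, and
$$\md(\Omega[V'],\Omega[V''])\ge\md(V'(\la_*),V''(\la_*))/M.$$
\item[(b)] If $W_i\subset V$ are disjoint tubes over $\Omega$ and the $W_i(\la_*)$ cover almost all of $V(\la_*)$, then the $\Omega[W_i]$ cover almost all of $\Omega[V]$.
\end{enumerate}
\end{lem}

\begin{proof}
Base all motions at $\la_*$. By the extension theorem, used twice for (a), there is a motion $\tilde H$ which equals $H$ outside $V$ and carries the given subtubes. The associated map $\tilde\chi$ equals $\chi$ outside $\Omega[V]$. Thus $\tilde\chi\circ\chi^{-1}$ extends to an open, discrete, orientation preserving map of $\C$ which is the identity outside $V$. Such a map is a homeomorphism. So $\tilde\chi$ is injective with the same image as $\chi$, and it restricts to an $M$-quasiconformal map from $\Omega[V]$ onto $V$. Both assertions follow.
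\end{proof}

\begin{lem}\label{lem:positive}
The set of good parameters contains a set of positive area.
\end{lem}

\begin{proof}
An \emph{$n$-cell} is a pair $(\Lambda,D)$ as follows. The domain $\Lambda\subset\Delta$ is simply connected. For $\la\in\Lambda$ the piece $V_{n+1}$ is defined and \eqref{eq:good} holds up to index $n$. The piece $V_n$ and the domains of $g_n$ are tubes over $\Lambda$, on each of which $g_n$ is holomorphic in $(\la,z)$. Finally, $D$ is a non-central domain of $g_n$ which is crossed in $\Lambda$ by $w_n(\la)=g_n(c(\la))$, and $\md(\Lambda,\Lambda[D])\ge1$. We call $\Lambda[D]$ the \emph{core} of the cell.

We first find a $0$-cell. Choose a component $D$ of the domain of $g$ at $\la_0$. The closure of the entry domain $F(D)$ does not contain $v(\la_0)\in P$. After shrinking $\Delta$, we have $v(\la)\notin h_\la(F(D))$ for all $\la$, so $D$ continues as a tube over $\Delta$. The quasiregular map $\chi(\la)=h_\la^{-1}(v(\la))$ is not constant, and $\chi(\la_0)$ is a non-isolated point of $K$. Hence there is a disc $\Omega\subset\Delta$ on which $\chi$ is injective and whose image contains a point of $K$. Take an entry domain $W_0$ very small and very close to that point. Then $v$ crosses the tube $h_\la(W_0)$ in $\Omega$, and $\Lambda=\Omega[W_0]$ satisfies $\md(\Omega,\Lambda)\ge1$.

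Over $\Lambda$, each tube $h_\la(W)$ with $W\subset F(U)$ pulls back under $f_\la$, near $c$, to one or two tubes. These avoid $\partial U_\la$, so each lies in $U_\la$ for all $\la\in\Lambda$ or for none. Thus the domains of $g_0$ are tubes, one of them is central, and \eqref{eq:start} gives \eqref{eq:good} for $n=0$. Apply Lemma~\ref{lem:cross}(a) to $h_\la(W_0)$ and the preimage of $D$ under the entry map $h_\la(W_0)\to U_\la$. Transporting the resulting motion by the entry map shows that $(\Lambda,D)$ is a $0$-cell.

Now let $(\Lambda,D)$ be an $n$-cell. Cylinders and landing domains of $g_n$ are tubes over $\Lambda$. By Lemmas~\ref{lem:nest}(b) and~\ref{lem:cross}, almost every $\la\in\Lambda[D]$ belongs to $\Lambda[Y']$ for some cylinder $Y\subset D$, and
$$\md(\Lambda[Y],\Lambda[Y'])\ge16\cdot8^n.$$
Discard the sets $\Lambda[Y']$ whose words have length less than $256$. Cylinders of equal length are disjoint, so by \eqref{eq:area} we lose a proportion at most $255\exp(-64\pi8^n)$ of the core.

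Consider a remaining word, of length $j\ge256$. Put $\Omega=\Lambda[Y]$, $\tilde\Lambda=\Lambda[Y']$ and $\psi=g_n|_{V_{n+1}}$. The function $w=g_n^j(w_n)$ is holomorphic on $\Omega$ and equals $w_{n+1}$ on $\tilde\Lambda$. Transporting by $g_n^j$ the motion given by Lemma~\ref{lem:cross}(a), we see that $w$ crosses $V_{n+1}$ in $\Omega$, with $\Omega[V_{n+1}]=\tilde\Lambda$.

The domains of $g_{n+1}$ are pullbacks of landing domains under $\psi$. They are therefore tubes over $\tilde\Lambda$, and each has modulus at least $\frac12\md(V_n,V_{n+1})\ge8^{n+1}M$ in $V_{n+1}$. The central one lies in $V^*=\psi^{-1}(Y)$, which is a tube over $\Omega$, and
$$\md(V_{n+1},V^*)\ge\tfrac12\cdot256\cdot8^nM=16\cdot8^{n+1}M.$$
So \eqref{eq:good} holds on $\tilde\Lambda$ with index $n+1$. A domain $\tilde D$ of $g_{n+1}$ which is not contained in $V^*$ comes from a landing domain disjoint from $Y$. Hence it continues as a tube over all of $\Omega$, disjoint from $V^*$ and from the other such tubes. By Lemma~\ref{lem:cross}(a), applied to $w$ and $V_{n+1}$, each $(\tilde\Lambda,\tilde D)$ is an $(n+1)$-cell. By Lemmas~\ref{lem:nest}(b) and~\ref{lem:cross}(b), the cores of these cells cover almost all of $\tilde\Lambda\setminus\Omega[V^*]$. By Lemma~\ref{lem:cross}(a) and \eqref{eq:area}, the proportion of $\Omega[V^*]$ in $\tilde\Lambda$ is at most $\exp(-64\pi8^{n+1})$.

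Thus the core of an $n$-cell contains disjoint cores of $(n+1)$-cells which fill all but a proportion $256\exp(-64\pi8^n)<2^{-n-2}$ of it. At least half of the initial core therefore lies in cores of every generation, and such parameters are good.
\end{proof}

For the rest of the paper we fix a good parameter and write $f=f_\la$. Constants may now depend on $\la$. The next proof is a random walk argument of the kind used in \cite{BKNS}.

\begin{lem}\label{lem:ergodic}
The map $f$ has property \textup{(i)}.
\end{lem}

\begin{proof}
Say that a piece has \emph{level} $n$ if some iterate of $g$ maps it conformally onto $V_n$. The domains of $g$ partition $V_0$, up to a null set, into pieces of levels $0$ and $1$.

For $n\ge1$ we partition $V_n$ as follows. Let $\psi=g_{n-1}|_{V_n}$. Its critical value lies in a landing domain of $g_{n-1}$, whose word has some length $\ell$. For $0\le j\le\ell$, let $Y_j'$ be the landing domain given by the prefix of length $j$. Up to a null set, $V_{n-1}$ is the disjoint union of $Y_0',\dots,Y_\ell'$ and of the cylinders whose words first differ from the critical word at their last letter. Pulling back by $\psi$, we obtain $V_{n+1}$ from $Y'_\ell$, two pieces of level $n$ from each other $Y_j'$, and pieces of level $n-1$ from the cylinders. We have $\md(V_{n-1},Y_j')\ge j+1$. So by \eqref{eq:area}, in any conformal image of $V_n$, the pieces not of level $n-1$ occupy a proportion at most $2\sum_{j\ge0}e^{-2\pi(j+1)}<1/4$.

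Refine repeatedly, pulling these partitions back conformally. The level of the piece containing a random point changes by at most one at each step. When positive, it decreases with conditional probability at least $3/4$. It therefore returns to $0$ infinitely often, almost surely. Thus almost every $z\in U_\la$ lies in pieces of degree one of arbitrarily large depth $t$. For such $t$, the piece of depth $t+1$ about $z$ has modulus at least $1$ in the piece of depth $t$. Hence the pieces about $z$ shrink to $z$.

Let $E$ be forward invariant with positive area. Replacing $E$ by $-E$ if necessary, in the first family, we may assume $m(E\cap U_\la)>0$. By the martingale convergence theorem, the proportion of $E$ in the pieces about almost any $z\in E\cap U_\la$ tends to $1$. Lemma~\ref{lem:degree} with $k=1$ shows that $E$ contains almost all of one component of $GU_\la$. Each non-central branch of $g$ has a repelling fixed point, so this component meets the Julia set. Its forward images cover the plane except for at most one point, so $E$ has full measure.

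Finally, every piece meets the Julia set, so almost every point of $U_\la$ belongs to it. The Julia set thus has an interior point and equals $\C$.
\end{proof}

It remains to compare the time spent away from $Z$ with the total time. Fix a small $\eps>0$. For $z\in U_\la$, let $N(z)$ be the number of $j$ with $0\le j<\tau(z)$ and $f^j(z)\notin B(Z,\eps)$.

\begin{lem}\label{lem:short}
For almost every $z\in U_\la$ we have $N(g^t(z))\le\exp_2(t)$ for all large $t$.
\end{lem}

\begin{proof}
Entry domains are univalent pullbacks with a definite extension omitting $Z$. By Koebe's theorem, one which meets $B(Z,\eps')$ is contained in $B(Z,C\eps')$. Choose $\eps'$ so that $h_\la(B(Z,C\eps'))\subset B(Z,\eps)$, and define $N_0$ as in Lemma~\ref{lem:kac} using $\eps'$. Suppose $f(z)\in h_\la(W)$, where $W\subset F(U)$ is an entry domain. Then $N(z)\le N_0(z_0)$ for every $z_0\in U\cap F^{-1}(W)$. Hence
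$$f(\{N>x\})\subset h_\la(F(\{N_0>x\})).$$
The set $F(\{N_0>x\})$ has area at most $C/x$. Also $m(U_\la\cap f^{-1}A)\le Cm(A)^{1/2}$ for every $A$, since the critical point is simple. As $h_\la$ is quasiconformal, we get $m\{N>x\}\le Cx^{-\alpha}$ for some $\alpha>0$.

The entry maps have bounded distortion, so we also have $m(g^{-1}A)\le Cm(A)^{1/2}$. Iterating,
$$m\{N\circ g^t>\exp_2(t)\}\le C\exp(-\alpha e^t/2^t).$$
This is summable in $t$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lem}\label{lem:long}
For all large $T$, the set $A_T=\{z\in U_\la:\tau(z)\ge\exp_4(T)\}$ has area at least $T^{-1/4}$.
\end{lem}

\begin{proof}
With the notation of \eqref{eq:tracts}, call $B(k+i\phi_\pm+2\pi il,\beta)$, for integers $k$ and $l$, a \emph{positive} or \emph{negative disc of height $k$}. On a positive disc of large height $k$, the map $L_+$ is univalent with distortion at most $2$. Its image lies in $\{\re\zeta>e^{k/2}\}$ and contains a disc of radius $e^k/C$. So, for either sign, a definite proportion of the positive disc is covered by disjoint preimages of discs of that sign and of height at least $e^{k/2}$. We may require the inverse branches to extend to the doubled discs, with values in the original disc. Compositions of these branches then have bounded distortion.

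Fix a positive disc $D_0$ of large height $k_0$, and put $k_{j+1}=e^{k_j/2}$. There is $\gamma\in(0,1)$ such that, for every $j\ge1$, a proportion at least $\gamma^j$ of $D_0$ is mapped by $L_+^j$, through positive discs, into negative discs of height at least $k_j$. For such $\zeta$, the orbit of $e^\zeta$ stays far from $GU_\la$ for $j$ steps and then lands within $e^{-k_j}$ of the fixed point $a$. It needs at least $k_j/C$ further steps to reach $GU_\la$.

Some image $f^{j_0}(U_\la)$ covers $\exp(D_0)$. So each point of $\exp(D_0)$ is reached from $GU_\la$ in at most $j_0$ steps, with no intermediate visit to $GU_\la$. These iterates are Lipschitz on $GU_\la$, and therefore
$$m\{\tau\ge k_j/C\}\ge\gamma^j/C.$$
Take $j=\lfloor\log T/(5|\log\gamma|)\rfloor$. For large $T$ we have $\gamma^j/C\ge T^{-1/4}$. Moreover $k_j$ is a tower of exponentials of height comparable to $\log T$, so it exceeds $C\exp_4(T)$.
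\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:erf} and \ref{thm:ricker}]
In view of Lemmas~\ref{lem:positive} and~\ref{lem:ergodic}, we need only determine the empirical measures for our good parameter. Almost every orbit enters $GU_\la$, so it is enough to consider almost every $z\in U_\la$. Put
$$\tau_t=\sum_{j<t}\tau(g^j(z)),\qquad N_t=\sum_{j<t}N(g^j(z))\qquad(t\ge1).$$
Thus $\tau_t$ is the time of the $t$th return to $GU_\la$, and $N_t$ counts the earlier iterates outside $B(Z,\eps)$. By Lemma~\ref{lem:short},
\begin{equation}\label{eq:N}
N_t\le\exp_2(t+1)\quad\text{for all large }t.
\end{equation}

By \eqref{eq:good}, Lemma~\ref{lem:nest}(c) and the Borel--Cantelli lemma, for all large $n$ the $g$-orbit of $z$ avoids $V_{n+1}$ up to time $\exp(8^n)$. By Lemma~\ref{lem:nest}(a), the piece of depth $t$ containing $z$ then has degree at most $2(\log t)^{1/3}$ for all large $t$.

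Let $E_T$ be the set of points $y$ such that, for every $T\le t<2T$, the piece of depth $t-1$ containing $y$ has degree at most $2(\log2T)^{1/3}$ and $g^t(y)\notin A_T$. The set $A_T$ is a union of pieces of depth one, so we can apply Lemma~\ref{lem:degree} at these times in succession. By Lemma~\ref{lem:long}, when $T$ is large each time removes a proportion at least
$$\exp\big(-C(\log2T)^{2/3}\big)\,T^{-1/4}\ge T^{-1/2}$$
of what remains. Hence $m(E_T)\le Ce^{-\sqrt T}$, and almost every $z$ lies in only finitely many $E_T$. It follows that
\begin{equation}\label{eq:tau}
\tau_{2T}\ge\exp_4(T)\quad\text{for all large }T.
\end{equation}

By \eqref{eq:N} and \eqref{eq:tau}, $N_{t+1}/\tau_t\to0$. So the orbit of $z$ visits the complement of $B(Z,\eps)$ with frequency zero. Letting $\eps$ tend to zero along a sequence, we find that every accumulation point of the empirical measures is supported on $Z$. This proves Theorem~\ref{thm:ricker}.

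For Theorem~\ref{thm:erf}, let $0=u_0<u_1<\cdots$ be the times at which the orbit of $z$ is outside $B(Z,\eps)$. Then $\tau_t=u_{N_t}$. If the ratios $u_{k+1}/u_k$, $k\ge1$, were bounded, \eqref{eq:N} would give $\tau_t\le C^{N_t}\le\exp_3(t+2)$ for large $t$, contrary to \eqref{eq:tau}. So these ratios are unbounded. Between the times $u_k$ and $u_{k+1}$, the orbit stays in just one of the discs $B(1,\eps)$ and $B(-1,\eps)$. Letting $\eps\to0$ again, we conclude that the empirical measures of $z$ accumulate at $\delta_1$ or at $\delta_{-1}$.

Let $E_\pm$ be the set of points whose empirical measures accumulate at $\delta_{\pm1}$. These sets are forward invariant, their union has full measure, and $E_-=-E_+$ because $f$ is odd. Both therefore have positive measure, and by Lemma~\ref{lem:ergodic} both have full measure. The set of accumulation points of the empirical measures of a point is connected. For almost every point it is thus the whole segment joining $\delta_1$ to $\delta_{-1}$.
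\end{proof}

\end{document}
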